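\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Grlf}{\operatorname{Gr}^{\mathrm{lf}}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
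\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[Grassmannians of locally free submodules]{Grassmannians of locally free submodules: odd cohomology and counting polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quiver Grassmannians of rigid representations have no odd cohomology and have counting polynomials. We study whether these properties extend to the Grassmannians of locally free submodules of rigid modules over the algebras of Geiss, Leclerc and Schr\"oer. The first one does not. Already in rank two, and for an indecomposable module, such a Grassmannian can have odd cohomology, and then it has no cell decomposition. The second one extends whenever adjacent entries of the minimal symmetrizer are coprime, and in particular in rank two. In all types, the Chow ring and the pure part of the cohomology are generated by tautological classes.
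\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Caldero--Chapoton formula~\cite{CC} expresses cluster variables through the Euler characteristics of quiver Grassmannians of rigid representations. These varieties are smooth and projective, and their topology is very simple. Nakajima~\cite{Nakajima} and Qin~\cite{Qin} proved that their odd cohomology vanishes. They have counting polynomials, which are the coefficients of quantum cluster variables~\cite{Qin,Rupel}. Cerulli Irelli, Esposito, Franzen and Reineke~\cite{CEFR} showed that their cohomology is algebraic and generated by tautological classes. Decompositions into affine cells are known for Dynkin quivers~\cite{CEFR} and for the exceptional representations of generalized Kronecker quivers~\cite{RW}.

For a symmetrizable Cartan matrix $C$, Geiss, Leclerc and Schr\"oer~\cite{GLS1} introduced an algebra $H=H(C,D,\Omega)$ which plays the role of the path algebra over an arbitrary field. Quiver Grassmannians are then replaced by the quasi-projective varieties $\Grlf_e(M)$ of locally free submodules. For rigid $M$ these varieties are smooth and irreducible, and their Euler characteristics do not depend on the symmetrizer $D$~\cite{GLS2}. The Euler characteristics give the cluster variables in finite type~\cite{GLS5}, in rank two~\cite{Mou} and in affine type~\cite{MS}. If $C$ is symmetric, then $\Grlf_e(M)$ is an iterated affine bundle over an ordinary quiver Grassmannian~\cite{GLS2}, so the results on cohomology and point counts carry over. This raises the following questions for non-symmetric $C$.
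\begin{enumerate}
\item[(a)] Does the odd cohomology of $\Grlf_e(M)$ vanish, and is there a cell decomposition?
\item[(b)] Does $\Grlf_e(M)$ have a counting polynomial?
\item[(c)] Which part of the cohomology is generated by tautological classes?
\end{enumerate}
We are not aware of an answer to any of them in the literature.

The present paper answers (a) negatively ({\it cf.}~Theorem~\ref{t:odd}). Counterexamples exist as soon as $C$ has two entries $c_{ij}\neq c_{ji}$ of absolute value at least $2$. The smallest one we give is a smooth threefold with $q^3+2q^2-1$ points over $\F_q$. We answer (c) for every $C$: the tautological classes generate exactly the pure part of the cohomology, and they generate the Chow ring ({\it cf.}~Theorem~\ref{t:pure}). Our answer to (b) is positive but partial ({\it cf.}~Theorem~\ref{t:count}). It covers the matrices whose minimal symmetrizer has coprime entries at adjacent vertices, which include all matrices of rank two. We do not settle (b) for the remaining matrices.

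The difficulty in all three questions is that $\Grlf_e(M)$ is not projective. For (c) we adapt the decomposition of the diagonal due to Ellingsrud and Str{\o}mme~\cite{ES}. It was applied to quiver Grassmannians in~\cite{CEFR} and to non-compact moduli spaces by Markman~\cite{Markman}. For (b) we add the submodules which are not locally free, and resolve the resulting variety by flags. The resolution deforms to a quiver Grassmannian of an unfolded quiver. The flags are those of the splitting models of Pappas and Rapoport~\cite{PR}. What we add is that rigidity makes the whole family smooth, so that the point counts can be recovered by inverting a matrix of Hall polynomials.

The paper is organized as follows. Section~\ref{s:prelim} collects the results we need on the algebras $H$, on quiver Grassmannians and on Hall polynomials. The main theorems are stated in Section~\ref{s:main}. Section~\ref{s:pure} treats the tautological classes and Section~\ref{s:count} the counting polynomials. In Section~\ref{s:odd} we construct the counterexamples.

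\noindent{\bf Convention.}
We denote by $K$ a field, and $\otimes$ stands for $\otimes_K$. Modules are finite dimensional left modules. An arrow $\alpha$ has source $s(\alpha)$ and target $t(\alpha)$. We write $\qbin{m}{e}$ for the Gaussian binomial coefficient in the variable $q$, and $[m]=\qbin{m}{1}$. The transpose of a partition $\lambda$ is $\lambda'$. Cohomology of complex varieties has rational coefficients.

\section{Locally free modules and quiver Grassmannians}\label{s:prelim}

\subsection{The algebra $H$}
Let $C=(c_{ij})\in M_n(\Z)$ be a connected symmetrizable generalized Cartan matrix. Let $D=\operatorname{diag}(c_1,\dots,c_n)$ be a symmetrizer, so that the $c_i$ are positive integers and $DC$ is symmetric. Every symmetrizer is a multiple of the minimal one. Let $\Omega$ be an acyclic orientation. It defines an acyclic quiver $Q$ with $\gcd(|c_{ij}|,|c_{ji}|)$ arrows between $i$ and $j$ whenever $c_{ij}<0$. For a vertex $i$ and an arrow $\alpha$ we set
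\[
H_i=K[\eps_i]/(\eps_i^{c_i}),\qquad k_\alpha=\gcd(c_{s(\alpha)},c_{t(\alpha)}),\qquad H_\alpha=K[\eps]/(\eps^{k_\alpha}).
\]
If $i$ is an end of $\alpha$, then $\eps\mapsto\eps_i^{c_i/k_\alpha}$ makes $H_i$ a free $H_\alpha$-module. A module $M$ over the algebra $H=H(C,D,\Omega)$ of~\cite{GLS1} consists of $H_i$-modules $M_i$ and $H_\alpha$-linear maps $M_\alpha:M_{s(\alpha)}\to M_{t(\alpha)}$.

We call $C$ {\it edge-coprime} if its minimal symmetrizer satisfies $k_\alpha=1$ for every arrow $\alpha$. This holds if $C$ is symmetric, if $n=2$, or if no two vertices with $c_i>1$ are adjacent.

\subsection{Locally free modules}
An $H$-module $M$ is {\it locally free} if each $M_i$ is a free $H_i$-module. The ranks of the $M_i$ form the {\it rank vector} of $M$. The module $M$ is {\it rigid} if $\Ext^1_H(M,M)=0$. Since $H_i$ is self-injective, a free submodule of an $H_i$-module is a direct summand. For $e,f\in\Z^n$ we put
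\[
\langle e,f\rangle_H=\sum_i c_ie_if_i-\sum_\alpha\frac{c_{s(\alpha)}c_{t(\alpha)}}{k_\alpha}\,e_{s(\alpha)}f_{t(\alpha)}.
\]
For $H$-modules $U$ and $W$, consider the linear map
\begin{align*}
d_{U,W}:\bigoplus_i\Hom_{H_i}(U_i,W_i)&\longrightarrow\bigoplus_\alpha\Hom_{H_\alpha}(U_{s(\alpha)},W_{t(\alpha)}),\\
(\varphi_i)_i&\longmapsto(\varphi_{t(\alpha)}U_\alpha-W_\alpha\varphi_{s(\alpha)})_\alpha .
\end{align*}
Its kernel is $\Hom_H(U,W)$. The next result is contained in Sections 3 and 7 of~\cite{GLS1}.

\begin{proposition}\label{p:GLS}
Let $U$ be a locally free $H$-module. Then $U$ has projective dimension and injective dimension at most $1$. For every $H$-module $W$, the cokernel of $d_{U,W}$ is $\Ext^1_H(U,W)$.
\end{proposition}

\begin{lemma}\label{l:ext}
Let $M$ be a rigid locally free $H$-module. Let $U$ be a locally free submodule and $U'$ an arbitrary submodule of $M$. Then $d_{U,M/U'}$ is surjective.
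\end{lemma}
\begin{proof}
Since $\Ext^2_H(M/U,M)=0$ and $\Ext^2_H(U,U')=0$, both maps in
\[
0=\Ext^1_H(M,M)\longrightarrow\Ext^1_H(U,M)\longrightarrow\Ext^1_H(U,M/U')
\]
are surjective.
\end{proof}

\subsection{Rigid representations of quivers}
For a representation $N$ of a quiver, let $\Gr_\mu(N)$ be the projective variety of subrepresentations with dimension vector $\mu$. We use the following theorem, {\it cf.}~\cite{Qin,Rupel}. Up to a power of $q^{1/2}$, the polynomial in it is a coefficient of a quantum cluster monomial.

\begin{theorem}\label{t:ordinary}
Let $d$ and $\mu$ be dimension vectors of an acyclic quiver. There is a polynomial $P\in\Z[q]$ such that $|\Gr_\mu(N)(\F_q)|=P(q)$ for every finite field $\F_q$ and every rigid representation $N$ over $\F_q$ with dimension vector $d$.
\end{theorem}

\subsection{Hall polynomials}
A module over $K[\eps]/(\eps^c)$ has {\it type} $\lambda$ if it is isomorphic to $\bigoplus_jK[\eps]/(\eps^{\lambda_j})$. Here $\lambda$ is a partition with parts at most $c$, so $\lambda'$ has at most $c$ parts. Let $U$ be a module of type $\lambda$ over $K=\F_q$, and let $\mu=(\mu_1,\dots,\mu_c)$ be a partition with at most $c$ nonzero parts. We denote by $F_{\lambda\mu}(q)$ the number of chains
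\[
0=U^0\subseteq U^1\subseteq\cdots\subseteq U^c=U,\qquad \eps U^a\subseteq U^{a-1},\qquad\dim U^a/U^{a-1}=\mu_a .
\]

\begin{lemma}\label{l:hall}
The number $F_{\lambda\mu}(q)$ is given by a polynomial in $\Z[q]$. It is zero unless $\mu\leq\lambda'$ in the dominance order, and $F_{\lambda\lambda'}=1$.
\end{lemma}
\begin{proof}
It is a sum of products of Hall polynomials, {\it cf.}~\cite[Chapter II]{Macdonald}. In any such chain we have $U^a\subseteq\ker\eps^a$, and $\dim\ker\eps^a=\lambda'_1+\cdots+\lambda'_a$. This gives the inequality $\mu\leq\lambda'$. If $\mu=\lambda'$, then $U^a=\ker\eps^a$ is the only chain.
\end{proof}

\section{The main theorems}\label{s:main}

\subsection{Grassmannians of locally free submodules}
Let $M$ be a locally free $H$-module with rank vector $r$. For $e\in\N^n$, let $\Grlf_e(M)$ be the scheme of locally free submodules of $M$ with rank vector $e$. It is locally closed in the product of the Grassmannians of $c_ie_i$-dimensional subspaces of the $M_i$. It carries universal subbundles $\cU_i\subseteq M_i\otimes\cO$. We call $\cV_i=\cU_i/\eps_i\cU_i$ the {\it tautological bundles}. The following fact is due to~\cite{GLS2}, and we recall the short proof.

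\begin{lemma}\label{l:smooth}
If $M$ is rigid, then $\Grlf_e(M)$ is empty or smooth of pure dimension $\langle e,r-e\rangle_H$.
\end{lemma}
\begin{proof}
The free submodules of rank $e_i$ of $M_i$ form a smooth variety, whose tangent space at $U_i$ is $\Hom_{H_i}(U_i,M_i/U_i)$. On the product of these varieties, the maps $M_\alpha$ define a section of the vector bundle with fibre
\[
\bigoplus_\alpha\Hom_{H_\alpha}(U_{s(\alpha)},M_{t(\alpha)}/U_{t(\alpha)}).
\]
Its zero scheme is $\Grlf_e(M)$. At a zero $U$, its differential is $-d_{U,M/U}$, which is surjective by Lemma~\ref{l:ext}.
\end{proof}

\subsection{The statements}
The first theorem answers question (a). It is proved in Section~\ref{s:odd}.

\begin{theorem}\label{t:odd}
Assume that $C$ has entries $c_{ij}\neq c_{ji}$ with $|c_{ij}|\geq2$ and $|c_{ji}|\geq2$. Let $K=\C$, and let $D$ and $\Omega$ be arbitrary. Then there are a rigid locally free $H$-module $M$ and a vector $e$ such that
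\begin{itemize}
\item[(1)] $\Grlf_e(M)$ has nonzero cohomology in some odd degree;
\item[(2)] $\Grlf_e(M)$ is not a disjoint union of locally closed affine spaces.
\end{itemize}
If neither of $c_{ij}$ and $c_{ji}$ divides the other, then $M$ can be chosen indecomposable.
\end{theorem}

The second theorem concerns question (b). It is proved in Section~\ref{s:count}, where Proposition~\ref{p:identity} gives a linear system which determines the polynomials.

\begin{theorem}\label{t:count}
Assume that $C$ is edge-coprime. Let $D$ and $\Omega$ be arbitrary, and let $r,e\in\N^n$. There is a polynomial $N_{r,e}\in\Z[q]$ such that
\[
|\Grlf_e(M)(\F_q)|=N_{r,e}(q)
\]
for every finite field $\F_q$ and every rigid locally free $H$-module $M$ over $\F_q$ with rank vector $r$.
\end{theorem}

For a smooth complex variety $X$, the {\it pure part} of the cohomology is the subring $\bigoplus_jW_jH^j(X)$, where $W$ is the weight filtration. It is the image of $H^*(\overline X)\to H^*(X)$ for any smooth projective compactification $\overline X$, {\it cf.}~\cite[3.2.17]{Deligne}. The third theorem answers question (c), with no assumption on $C$.

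\begin{theorem}\label{t:pure}
Let $K=\C$ and let $M$ be a rigid locally free $H$-module. The Chern classes of the tautological bundles generate the Chow ring of $\Grlf_e(M)$ over $\Z$, and they generate the pure part of its cohomology over $\Q$.
\end{theorem}

In particular, the odd cohomology in Theorem~\ref{t:odd} is never pure.

\section{Tautological classes}\label{s:pure}

In this section $K=\C$ and $M$ is a rigid locally free module with rank vector $r$. We assume that $X=\Grlf_e(M)$ is not empty, and we put $N=\langle e,r-e\rangle_H=\dim X$.

\subsection{The class of a graph}
The closure of $X$ in the product of ordinary Grassmannians consists of submodules of $M$. Let $\overline X$ be a projective resolution of this closure which is an isomorphism over $X$. Then $\overline X$ carries a family $\cU'=(\cU_i')$ of submodules of $M$ which extends $\cU=(\cU_i)$. The members of $\cU'$ need not be locally free. Let $\Gamma\subseteq X\times\overline X$ be the graph of the inclusion $X\subseteq\overline X$.

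\begin{lemma}\label{l:graph}
There is a vector bundle $\cK$ of rank $N$ on $X\times\overline X$ whose fibre at $(U,U')$ is $\Hom_H(U,M/U')$. Moreover, $[\Gamma]=c_N(\cK)$ in the Chow ring of $X\times\overline X$.
\end{lemma}
\begin{proof}
The bundle $\cU_i$ is locally free over $H_i\otimes\cO_X$. Hence the sources and the targets of the maps $d_{U,M/U'}$ form vector bundles on $X\times\overline X$. The difference of their ranks is $N$. By Lemma~\ref{l:ext} these maps are surjective, so their kernels form a vector bundle $\cK$ of rank $N$.

The composition $U\to M\to M/U'$ defines a section of $\cK$. Its zero scheme is given by the condition $\cU\subseteq\cU'$. Since $\cU_i$ and $\cU_i'$ are subbundles of the same rank, this condition means $\cU=\cU'$. Thus the zero scheme is $\Gamma$. It has codimension $N$ in a smooth variety, so its class is $c_N(\cK)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:pure}}
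The linear splittings of the maps $\cU_i\to\cV_i$ form an affine bundle $X'\to X$. The pullback to $X'$ is an isomorphism on Chow rings and on cohomology, and the same is true after taking the product with $\overline X$. On $X'$ we have $\cU_i\cong H_i\otimes\cV_i$ as bundles of $H_i$-modules. Therefore, in the Grothendieck group of $X'\times\overline X$,
\[
[\cK]=\sum_i\big[\cV_i^*\boxtimes(M_i/\cU_i')\big]-\sum_\alpha\frac{c_{s(\alpha)}}{k_\alpha}\big[\cV_{s(\alpha)}^*\boxtimes(M_{t(\alpha)}/\cU'_{t(\alpha)})\big].
\]
By Lemma~\ref{l:graph} we obtain $[\Gamma]=\sum_ja_j\times b_j$. Here each $a_j$ is an integral polynomial in the Chern classes of the $\cV_i$, and each $b_j$ lies in the Chow ring of $\overline X$.

Let $p$ and $\bar p$ be the projections from $X\times\overline X$ to $X$ and to $\overline X$. The map $p$ is proper. For a class $\xi$ in the Chow ring or in the cohomology of $\overline X$, the projection formula gives
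\[
\xi|_X=p_*\big([\Gamma]\cdot\bar p^{\,*}\xi\big)=\sum_j\Big(\int_{\overline X}b_j\,\xi\Big)a_j .
\]
Restriction to $X$ is surjective on Chow rings, and its image in cohomology is the pure part. Conversely, the Chern classes of the $\cV_i$ are algebraic, so they lie in the pure part. \hfill$\Box$

\section{Counting polynomials}\label{s:count}

\subsection{Change of the symmetrizer}\label{ss:change}
We first reduce to the minimal symmetrizer. This reduction is due to~\cite{GLS2}. We include a proof, because we need it over finite fields.

Let $C$ be edge-coprime, and let $D=\operatorname{diag}(c_i)$ be its minimal symmetrizer. Put $H(k)=H(C,kD,\Omega)$. The element $\eps=\sum_i\eps_i^{c_i}$ is central in $H(k)$, and $H(k)/(\eps^j)=H(j)$ for $j\leq k$. The structure maps of an $H(k)$-module are only required to commute with $\eps$.

\begin{lemma}\label{l:change}
\begin{itemize}
\item[(1)] Every locally free $H(1)$-module is of the form $M/\eps M$ for a locally free $H(k)$-module $M$.
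\item[(2)] A locally free $H(k)$-module $M$ is rigid if and only if $M/\eps M$ is a rigid $H(1)$-module.
\item[(3)] If $K=\F_q$ and $M$ is rigid and locally free with rank vector $r$, then
\[
|\Grlf_e(M)(\F_q)|=q^{(k-1)\langle e,r-e\rangle_{H(1)}}\,|\Grlf_e(M/\eps M)(\F_q)|.
\]
\end{itemize}
\end{lemma}
\begin{proof}
The spaces $M_i$ of a locally free $H(k)$-module are free over $K[\eps]/(\eps^k)$. For (1) we may therefore lift the structure maps arbitrarily. The map $d_{M,M}$ is a map of free $K[\eps]/(\eps^k)$-modules, and its reduction modulo $\eps$ is the corresponding map for $M/\eps M$. So (2) follows from Nakayama's lemma.

For (3) let $k\geq2$, and put $\overline M=M/\eps^{k-1}M$, which is rigid by (2). A locally free submodule of $M$ reduces to a locally free submodule of $\overline M$ with the same rank vector. By induction it suffices to show that each $\overline U\in\Grlf_e(\overline M)(\F_q)$ has exactly $q^{\langle e,r-e\rangle_{H(1)}}$ such lifts.

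Choose decompositions $M_i=U_i\oplus W_i$ into free modules such that $U_i$ lifts $\overline U_i$. The component $U_{s(\alpha)}\to W_{t(\alpha)}$ of $M_\alpha$ has the form $\eps^{k-1}o_\alpha$. The free lifts of $\overline U_i$ are the graphs of the maps $\eps^{k-1}\psi_i$, where $\psi_i:U_i/\eps U_i\to W_i/\eps W_i$ is $\eps_i$-linear. Put $U^\circ=\overline U/\eps\overline U$ and $M^\circ=M/\eps M$. Since $\eps^{2k-2}=0$, the graphs form a submodule if and only if
\[
d_{U^\circ,M^\circ/U^\circ}\big((\psi_i)_i\big)=(o_\alpha)_\alpha\pmod\eps .
\]
By Lemma~\ref{l:ext}, the linear map on the left is surjective. Its kernel has dimension $\langle e,r-e\rangle_{H(1)}$.
\end{proof}

\subsection{The unfolded quiver}
In the rest of this section we assume that $K=\F_q$ and that $k_\alpha=1$ for all $\alpha$. Thus the structure maps of an $H$-module are arbitrary $K$-linear maps. Let $M$ be a rigid locally free module with rank vector $r$.

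Let $\widetilde Q$ be the quiver with vertices $(i,a)$, where $1\leq a\leq c_i$. For each arrow $\alpha$ of $Q$ and all $a,b$, it has one arrow $(s(\alpha),a)\to(t(\alpha),b)$. It is acyclic. Let $\tilde r$ be the dimension vector with $\tilde r_{i,a}=r_i$. For a dimension vector $\mu=(\mu_{i,a})$ of $\widetilde Q$, let $P_\mu$ be the polynomial attached to $\tilde r$ and $\mu$ by Theorem~\ref{t:ordinary}.

Let $\lambda=(\lambda^i)$ be a tuple of partitions, where the parts of $\lambda^i$ are at most $c_i$. We denote by $n_\lambda(M)$ the number of submodules $U\subseteq M$ such that $U_i$ has type $\lambda^i$ for all $i$. The following identity is the main step.

\begin{proposition}\label{p:identity}
Assume that each $\mu^i=(\mu_{i,1},\dots,\mu_{i,c_i})$ is a partition with parts at most $r_i$. Then
\[
\sum_\lambda n_\lambda(M)\prod_iF_{\lambda^i\mu^i}(q)=P_\mu(q).
\]
\end{proposition}

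We shall prove it by exhibiting the two sides as the point counts of two fibres of a smooth projective family.

\subsection{A smooth projective family}
Let $T$ be the affine space over $K$ with coordinates $z_{i,a}$, indexed by the vertices of $\widetilde Q$. Put
\[
f_i=\prod_{a=1}^{c_i}(\eps_i-z_{i,a}),\qquad\cH_i=\cO_T[\eps_i]/(f_i),\qquad\cM_i=\cH_i^{\oplus r_i}.
\]
We identify the fibre of $\cM_i$ at $0$ with $M_i$. We extend each $M_\alpha$ in any way to an $\cO_T$-linear map $x_\alpha:\cM_{s(\alpha)}\to\cM_{t(\alpha)}$. Consider the map of vector bundles
\begin{align*}
\delta:\bigoplus_i\End_{\cH_i}(\cM_i)&\longrightarrow\bigoplus_\alpha\Hom_{\cO_T}(\cM_{s(\alpha)},\cM_{t(\alpha)}),\\
(\varphi_i)_i&\longmapsto(\varphi_{t(\alpha)}x_\alpha-x_\alpha\varphi_{s(\alpha)})_\alpha .
\end{align*}
Since $k_\alpha=1$, its fibre at $0$ is $d_{M,M}$, which is surjective. Let $T'\subseteq T$ be the open neighbourhood of $0$ on which $\delta$ is surjective.

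Let $\cF_i\to T$ be the scheme of chains of subbundles $0=U_i^0\subseteq\cdots\subseteq U_i^{c_i}\subseteq\cM_i$ such that
\[
(\eps_i-z_{i,a})U_i^a\subseteq U_i^{a-1}\quad\text{and}\quad\operatorname{rank}U_i^a/U_i^{a-1}=\mu_{i,a}\qquad(1\leq a\leq c_i).
\]

\begin{lemma}\label{l:tower}
The morphism $\cF_i\to T$ is smooth and projective.
\end{lemma}
\begin{proof}
Suppose that $U_i^0,\dots,U_i^{a-1}$ have been chosen over some $T$-scheme. Then $U_i^{a-1}$ is stable under $\eps_i$, and it is killed by $h=\prod_{b<a}(\eps_i-z_{i,b})$. Since $h$ is monic, the kernel of $h$ on $\cM_i$ is the image of $f_i/h$. As $\eps_i-z_{i,a}$ divides $f_i/h$, the subbundle $U_i^{a-1}$ lies in the image of $\eps_i-z_{i,a}$.

The kernel and the cokernel of $\eps_i-z_{i,a}$ on $\cM_i$ are vector bundles of rank $r_i$. Hence $(\eps_i-z_{i,a})^{-1}U_i^{a-1}/U_i^{a-1}$ is a vector bundle of rank $r_i$. Choosing $U_i^a$ amounts to choosing a subbundle of rank $\mu_{i,a}$ of it. So $\cF_i$ is a tower of Grassmann bundles over $T$.
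\end{proof}

Let $\cF$ be the fibre product of the $\cF_i$ over $T$, restricted to $T'$. We write $U_i=U_i^{c_i}$. The maps $x_\alpha$ define a section $\sigma$ of the vector bundle
\[
\cE=\bigoplus_\alpha\Hom_{\cO_{\cF}}\big(U_{s(\alpha)},\cM_{t(\alpha)}/U_{t(\alpha)}\big)
\]
on $\cF$. Let $\cZ\subseteq\cF$ be its zero scheme.

\begin{lemma}\label{l:family}
The morphism $\pi:\cZ\to T'$ is smooth and projective.
\end{lemma}
\begin{proof}
Let $z$ be a geometric point of $T'$. By Lemma~\ref{l:tower}, it suffices to show that the restriction of $\sigma$ to the fibre $\cF_z$ has a surjective differential at each of its zeros. The group $\prod_i\Aut_{\cH_{i,z}}(\cM_{i,z})$ acts on $\cF_z$. An element $\varphi$ of its Lie algebra gives a tangent vector at a zero $U$ of $\sigma$. The derivative of $\sigma$ along this vector is the image of $-\delta(\varphi)$ under the restriction map
\[
\bigoplus_\alpha\Hom(\cM_{s(\alpha),z},\cM_{t(\alpha),z})\longrightarrow\bigoplus_\alpha\Hom(U_{s(\alpha)},\cM_{t(\alpha),z}/U_{t(\alpha)})=\cE_U .
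\]
Here $\Hom$ denotes linear maps over the residue field, so the restriction map is surjective. The map $\delta$ is surjective at $z$ by the choice of $T'$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:identity}}
An $\F_q$-point of the fibre $\cZ_0$ is a submodule $U\subseteq M$, together with a chain as in Lemma~\ref{l:hall} in each $U_i$. Hence $|\cZ_0(\F_q)|$ is the left hand side of the identity.

Let $T^\circ\subseteq T'$ be the dense open subset where $z_{i,a}\neq z_{i,b}$ for all $i$ and all $a\neq b$. Let $z$ be a closed point of $T^\circ$, with residue field $\kappa$. Each $\cM_{i,z}$ is the direct sum of $c_i$ eigenspaces of $\eps_i$, all of dimension $r_i$. The blocks of the maps $x_\alpha$ between these eigenspaces define a representation $\widetilde M_z$ of $\widetilde Q$ over $\kappa$, with dimension vector $\tilde r$. The cokernel of $\delta$ at $z$ is $\Ext^1_{\widetilde Q}(\widetilde M_z,\widetilde M_z)$, so $\widetilde M_z$ is rigid.

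A point of $\cF_{i,z}$ is the same as a choice of a $\mu_{i,a}$-dimensional subspace in the $a$-th eigenspace, for every $a$. Therefore $\cZ_z\cong\Gr_\mu(\widetilde M_z)$, and Theorem~\ref{t:ordinary} gives
\begin{equation}\label{e:generic}
|\cZ_z(\kappa)|=P_\mu(|\kappa|).
\end{equation}

It remains to extend \eqref{e:generic} to $z=0$. Fix a prime $\ell$ which does not divide $q$. By Lemma~\ref{l:family} and the smooth and proper base change theorems, the sheaves $R^j\pi_*\Q_\ell$ are lisse on $T'$. Write $P_\mu=\sum_jp_jq^j$, and consider the virtual representation
\[
\rho=\sum_j(-1)^j[R^j\pi_*\Q_\ell]-\sum_jp_j[\Q_\ell(-j)]
\]
of $\pi_1(T')$. By the Grothendieck trace formula, the trace of the geometric Frobenius at a closed point $z\in T'$ on $\rho$ is $|\cZ_z(\kappa)|-P_\mu(|\kappa|)$. It vanishes for $z\in T^\circ$ by \eqref{e:generic}. By the Chebotarev density theorem, the Frobenius conjugacy classes are dense in $\pi_1(T^\circ)$. Since $T'$ is normal and connected, the map $\pi_1(T^\circ)\to\pi_1(T')$ is surjective. Thus the character of $\rho$ is zero. Evaluating it at the Frobenius of the point $0$ gives $|\cZ_0(\F_q)|=P_\mu(q)$. \hfill$\Box$

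\subsection{Proof of Theorem~\ref{t:count}}
By Lemma~\ref{l:change} we may assume that $D$ is minimal. The type $\lambda^i$ of a submodule of $M_i$ has at most $r_i$ parts, each at most $c_i$. Transposition maps these partitions bijectively to the partitions $\mu^i$ allowed in Proposition~\ref{p:identity}. So that proposition is a square system of linear equations for the numbers $n_\lambda(M)$.

By Lemma~\ref{l:hall}, the matrix of this system is unitriangular with entries in $\Z[q]$. Hence each $n_\lambda(M)$ is the value at $q$ of a polynomial with integer coefficients, which depends only on $C$, $\Omega$, $r$ and $\lambda$. Taking for $\lambda^i$ the partition with $e_i$ parts equal to $c_i$, we obtain the number of points of $\Grlf_e(M)$. \hfill$\Box$

\begin{remark}
The proof counts the submodules of every type, and not only the locally free ones. It does not apply when $C$ is not edge-coprime. In that case $H_\alpha\neq K$ for some arrow $\alpha$, and the dimension of $\Hom_{H_\alpha}(U_{s(\alpha)},M_{t(\alpha)}/U_{t(\alpha)})$ can jump at submodules which are not locally free. So there is no analogue of the vector bundle $\cE$.
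\end{remark}

\section{Odd cohomology}\label{s:odd}

\subsection{A family of rigid modules}
Let $a\geq1$ and $c\geq2$ be coprime integers, and let $g\geq1$. In the first two subsections we take
\[
C=\begin{pmatrix}2&-gc\\-ga&2\end{pmatrix},\qquad D=\operatorname{diag}(a,c),
\]
with the orientation given by $g$ arrows $\alpha_1,\dots,\alpha_g:1\to2$. We write $S=H_1$ and $R=H_2$, and we denote the generator of $R$ by $\eta$. Thus $R=K[\eta]/(\eta^c)$. The arrows act by arbitrary $K$-linear maps.

Fix $b\geq1$ and put $L=R^{\oplus b}$. Let $M_1=(S\otimes L)^{\oplus g}$. This is a free $S$-module of rank $m=bcg$. Let $x_j:L\to M_1$ be the $K$-linear map which sends $u$ to $1\otimes u$ in the $j$-th summand.

Let $P$ be the projective $H$-module generated by $M_1$ at the vertex $1$. Explicitly, $P_1=M_1$ and $P_2=(R\otimes M_1)^{\oplus g}$, and $\alpha_j$ sends $y$ to $1\otimes y$ in the $j$-th summand. We define
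\[
\iota:L\to P_2,\qquad\iota(u)=\sum_{j=1}^g\sum_{i=0}^{c-1}\eta^{\,c-1-i}\,\alpha_j\big(x_j(\eta^iu)\big).
\]
Shifting the index $i$ shows that $\iota(\eta u)=\eta\,\iota(u)$. Thus $\iota$ is $R$-linear.

Let $v_1,\dots,v_b$ be the standard basis of $L$. The elements $x_j(\eta^iv_l)$ form an $S$-basis of $M_1$. In $\iota(v_l)$, the coefficient of $\alpha_1(x_1(\eta^{c-1}v_{l'}))$ is $1$ for $l'=l$ and $0$ otherwise. Hence $\iota$ is split injective, and this remains true with $\Z$ in place of $K$. We obtain a locally free $H$-module $M$ with spaces $M_1$ and $M_2=P_2/\iota(L)$. It is defined over $\Z$, and its rank vector is $(m,\,agm-b)$.

\begin{lemma}\label{l:rigid}
The module $M$ is rigid. If $b=1$, it is indecomposable.
\end{lemma}
\begin{proof}
An element $\varphi\in\End_S(M_1)$ extends uniquely to an endomorphism $\hat\varphi$ of $P$, and
\[
\hat\varphi\,\iota(v_l)=\sum_{j,i}\eta^{\,c-1-i}\,\alpha_j\big(\varphi\,x_j(\eta^iv_l)\big).
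\]
The values $\varphi\,x_j(\eta^iv_l)\in M_1$ can be prescribed arbitrarily, and they determine $\varphi$. Therefore the map
\begin{equation}\label{e:bij}
\End_S(M_1)\longrightarrow\Hom_R(L,P_2),\qquad\varphi\mapsto\hat\varphi\,\iota,
\end{equation}
is bijective.

We regard $L$ as an $H$-module supported at the sink $2$. It is projective, so $0\to L\to P\to M\to0$ is a projective resolution. Thus $\Ext^1_H(M,M)$ is the cokernel of the map
\[
\End_S(M_1)=\Hom_H(P,M)\longrightarrow\Hom_R(L,M_2).
\]
This map is the composition of \eqref{e:bij} with a surjection, so $M$ is rigid.

Its kernel $\End_H(M)$ is isomorphic to $\Hom_R(L,\iota(L))$, which has dimension $cb^2$. The action of $R$ on the tensor factor $L$ of $M_1$ extends to an action on $P$ which preserves $\iota(L)$. This gives an embedding $R\subseteq\End_H(M)$. For $b=1$ the dimensions agree, so $\End_H(M)=R$ is local.
\end{proof}

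\subsection{The number of points}
Let $K=\F_q$. The number of free submodules of rank $e$ of $S^{\oplus m}$ is
\[
\gamma(m,e)=q^{(a-1)e(m-e)}\qbin{m}{e}.
\]

\begin{proposition}\label{p:points}
Assume that $g\leq e<2g$, and put $h=ag(m-e)-b$. Then
\[
|\Grlf_{(e,\,age)}(M)(\F_q)|=\gamma(m,e)+(q^h-1)\,[b]\,\gamma(m-g,e-g).
\]
\end{proposition}
\begin{proof}
Put $w=age$, so that $M_2$ has rank $w+h$. Let $U_1\subseteq M_1$ be a free $S$-submodule of rank $e$. We count the free $R$-submodules $U_2\subseteq M_2$ of rank $w$ such that $(U_1,U_2)$ is a submodule of $M$.

The module $F=(R\otimes U_1)^{\oplus g}\subseteq P_2$ is free of rank $w$. The condition on $U_2$ is that it contains the image $A$ of $F$ in $M_2$. We have $A=F/\iota(J)$, where
\[
J=\iota^{-1}(F)=\{u\in L\mid x_j(\eta^iu)\in U_1\text{ for all }i,j\}.
\]
This is an $R$-submodule of $L$. The $S$-submodule generated by the $x_j(J)$ is $(S\otimes J)^{\oplus g}$. It is free of rank $g\dim J$ and lies in $U_1$. Since $e<2g$, we conclude that $\dim J\leq1$.

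If $J=0$, then $A$ is free of rank $w$, and $U_2=A$ is the only choice.

Suppose that $\dim J=1$. Then $A\cong R^{\oplus(w-1)}\oplus R/(\eta^{c-1})$. The first summand splits off from $M_2$, and we factor it out. It remains to count the free submodules of rank $1$ of $R^{\oplus(h+1)}$ which contain a given cyclic submodule of length $c-1$. Since $c\geq2$, the latter is $R\eta y$, where $y$ generates a free submodule. A free submodule of rank $1$ contains $\eta y$ if and only if it is generated by $y+\eta^{c-1}y'$ for some $y'$. Two elements $y'$ give the same submodule if and only if they agree modulo $Ry+\eta R^{\oplus(h+1)}$. So there are $q^h$ choices for $U_2$.

Finally we count the $U_1$ with $\dim J=1$. In this case $J$ is a line in the socle of $L$, and there are $[b]$ such lines. A given line $J_0$ in the socle lies in $J$ if and only if $U_1$ contains the free module $(S\otimes J_0)^{\oplus g}$ of rank $g$. There are $\gamma(m-g,e-g)$ such $U_1$. Different lines give disjoint sets of $U_1$, because $\dim J\leq1$. The formula follows.
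\end{proof}

\subsection{Proof of Theorem~\ref{t:odd}}
The $H$-modules supported at the vertices $i$ and $j$ form an extension closed subcategory. It is the module category of the algebra attached to the corresponding $2\times2$ submatrix of $C$. We may therefore assume that $n=2$. The $K$-dual reverses the orientation, preserves rigid locally free modules, and identifies $\Grlf_e(M)$ with $\Grlf_{r-e}(M^*)$. So we may also assume that the minimal symmetrizer has its larger entry at the sink.

Thus $C$ and $\Omega$ are as in the previous subsections, and the symmetrizer is $k\cdot\operatorname{diag}(a,c)$ for some $k\geq1$. The hypothesis on $C$ says that $ag\geq2$. Neither of $c_{12}$ and $c_{21}$ divides the other precisely when $a\geq2$. We first let $k=1$, and show that the polynomial in Proposition~\ref{p:points} has a negative coefficient for a suitable choice of $b$ and $e$.

\medskip
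\noindent{\bf Case 1:} $a\geq2$.

Take $b=1$ and $e=g$. Then $M$ is indecomposable by Lemma~\ref{l:rigid}, and the number of points is
\[
q^{(a-1)g^2(c-1)}\qbin{cg}{g}+q^{ag^2(c-1)-1}-1 .
\]
Both exponents are positive, so the constant term is $-1$.

\medskip
\noindent{\bf Case 2:} $a=1$ and $g\geq2$.

Take $b=2$ and $e=g+1<2g$. Then $m=2cg$, and the number of points is
\[
\qbin{m}{g+1}+(q^h-1)(1+q)[m-g],\qquad h=g(m-g-1)-2\geq8 .
\]
The coefficient of $q$ is $1$ in $\qbin{m}{g+1}$ and $2$ in $(1+q)[m-g]$. So the coefficient of $q$ in the whole expression is $-1$.

\medskip
For arbitrary $k$, we lift the integer matrices which define $M$ to a locally free $H(k)$-module. By Lemma~\ref{l:change}, the lift is rigid over every field, and the number of points is multiplied by a fixed power of $q$. The lift is indecomposable whenever $M$ is.

In each case we have found a quasi-projective scheme $X$ over $\Z$ such that $X_\C$ is a Grassmannian of locally free submodules of a rigid module. Moreover, $|X(\F_q)|=N(q)$ for all $q$, where $N\in\Z[q]$ has a negative coefficient. By a theorem of Katz~\cite{Katz}, such a point count determines the Hodge--Deligne polynomial:
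\[
\sum_{j,p,p'}(-1)^j\,h^{p,p'}\big(H_c^j(X_\C)\big)\,u^pv^{p'}=N(uv).
\]
A negative coefficient forces $H^j_c(X_\C)\neq0$ for some odd $j$. Since $X_\C$ is smooth by Lemma~\ref{l:smooth}, Poincar\'e duality gives (1). The Hodge--Deligne polynomial is additive, and its value on an affine space of dimension $d$ is $(uv)^d$. This gives (2). \hfill$\Box$

\subsection{An example}
Take $(a,c,g)=(3,2,1)$ and $b=1$, so that
\[
C=\begin{pmatrix}2&-2\\-3&2\end{pmatrix},\qquad S=K[\eps_1]/(\eps_1^3),\qquad R=K[\eta]/(\eta^2).
\]
The module $M$ is given by
\[
M_1=Su_0\oplus Su_1,\qquad M_2=(R\otimes M_1)\big/R\,(\eta\otimes u_0+1\otimes u_1),
\]
and the arrow sends $y$ to $1\otimes y$. It is indecomposable and rigid, with rank vector $(2,5)$.

Consider the threefold $\Grlf_{(1,3)}(M)$. Over $\F_q$ there are $q^3+q^2$ free submodules $U_1\subseteq M_1$ of rank $1$. If $U_1\neq Su_1$, then $U_1$ generates a free $R$-submodule of rank $3$ of $M_2$, and this submodule must be $U_2$. If $U_1=Su_1$, then the relation $\eta\otimes u_1=0$ holds in $M_2$. The submodule generated by $U_1$ is then isomorphic to $R^{\oplus2}\oplus K$, and it lies in $q^2$ free submodules of rank $3$. Hence
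\[
|\Grlf_{(1,3)}(M)(\F_q)|=(q^3+q^2-1)+q^2=q^3+2q^2-1 .
\]
The Euler characteristic is the value $2$ at $q=1$, and the negative constant term shows that there is odd cohomology.

\end{document}
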